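\documentclass[english]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Cn}{\C^n}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\vp}{\varphi}

\title[The metric Zariski conjecture up to a factor $n$]{The metric Zariski multiplicity conjecture in $\C^n$ holds up to a factor $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14B05 32S25 32S50 30C65}
\keywords{multiplicity, degree, bi-Lipschitz equivalence, quasiconformal map, log canonical threshold}

\begin{document}

\begin{abstract}
We study how much the multiplicity of a complex hypersurface can change under an ambient
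bi-Lipschitz, or merely quasiconformal, homeomorphism.

We prove that in $\C^n$ it changes by a factor at most $n$, whatever the singularities and the
distortion are, and that the same holds for the degree of an affine hypersurface. It does not change
at all under either of two explicit conditions on the tangent cone, neither of which restricts the
dimension of its singular locus.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Mostowski \cite{Mos} implies that the hypersurfaces of $\Cn$ of a given degree fall into
finitely many Lipschitz types. The converse problem is to find out how much of the algebra of a
polynomial its metric geometry remembers. Fernandes, Grandjean and Soares \cite{FGS} showed that the
fibration by the levels remembers a great deal: it is bi-Lipschitz trivial over an open set only for
polynomials in one variable (see \cite{CGM} for mappings). When a single level is retained, the first
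quantities to recover are its degree and, near a point, its multiplicity $m$.

Zariski \cite{Zar} asked whether the embedded topology of a hypersurface germ determines $m$. This is so
in $\mu$-constant families \cite{BP}, but counterexamples to the general statement have recently been
announced, one of them in $\C^4$ \cite{OAI}. The metric version is the subject of this note.

\smallskip\noindent
{\bf Metric Zariski conjecture:} {\em If a bi-Lipschitz homeomorphism germ of $(\Cn,0)$ carries a reduced
hypersurface germ $X$ onto another one $Y$, then $m(X)=m(Y)$.}

\smallskip
Fernandes and Sampaio \cite{FS} reduced it to irreducible cones. They proved it for $n\leq 3$, and their
argument covers all cones whose Milnor fibre has non-zero Euler characteristic. Sampaio \cite{Sam2} has just
proved it when the components of the tangent cone have singular loci of dimension at most $2$, hence for
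$n\leq4$; his introduction lists the other known cases. For arbitrary germs, comparing volumes bounds
$m(Y)/m(X)$ by a power of the Lipschitz constants, as in Comte's work \cite{Com}. As far as we know, no bound
depending on $n$ alone was available for $n\geq 5$. In higher codimension there is none: one outer bi-Lipschitz
class of three-dimensional germs contains infinitely many multiplicities \cite{BFSV}.

Our main result is such a bound. We write $\lct$ for the log canonical threshold at the origin.

\smallskip\noindent
{\bf Theorem \ref{thm:main}.} {\em If a quasiconformal (for instance bi-Lipschitz) homeomorphism germ of
$(\Cn,0)$ carries a reduced hypersurface germ $X$ onto another one $Y$, then
$$
\lct(Y)\geq\frac1{m(X)}\qquad\mbox{and}\qquad \frac{m(X)}{n}\leq m(Y)\leq n\, m(X).
$$
If a quasiconformal homeomorphism of $\Cn$ carries an algebraic hypersurface $X$ onto another one $Y$,
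then $\frac1n\deg X\leq\deg Y\leq n\deg X$.}

\smallskip
This falls short of the conjecture: we do not decide whether $n$ can always be replaced by $1$.
We do obtain equality for large classes, in every dimension (Theorem \ref{thm:equal}). One of them
consists of the germs for which each component of the projectivized tangent cone, of degree $d$ say, has only
points of multiplicity less than $d/(n+1)$.

\medskip
Passing to tangent cones by rescaling is the method of \cite{Sam1,FS}. The link between the log canonical
threshold and the monodromy goes back to Varchenko \cite{Var}; see Budur \cite{Bud} for non-isolated singularities.
What we add is to apply this link to all the iterated tangent cones, by induction on the number of
variables they involve. The monodromy at the origin may be trivial, but if the threshold of $Y$ were too small,
some iterated cone of $Y$ would have an eigenvalue that the corresponding cone of $X$ cannot have.

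\medskip
Section 2 sets up the equivalence relation and gives an example of trivial monodromy.
Section 3 shows that the relation passes to tangent cones. Section 4 treats homogeneous polynomials and
contains the main argument. Section 5 deduces the results for germs and for affine hypersurfaces.

\section{Metric equivalence and an example}

Throughout, $n\geq2$, and a {\em form} is a homogeneous polynomial of positive degree.
For a holomorphic function $f\not\equiv0$ on a domain $U$ we write $V(f)$ for its zero set, and
$[f]\in H^1(U\setminus V(f);\Z)$ for the class whose value on a loop $\gamma$ is the winding number of
$f\circ\gamma$.

A homeomorphism $h$ between domains of $\Cn$ is {\em quasisymmetric} if there is a homeomorphism $\eta$
of $[0,\infty)$ such that
$$
|x-y|\leq t\,|x-z|\ \Longrightarrow\ |h(x)-h(y)|\leq\eta(t)\,|h(x)-h(z)|.
$$
Its inverse is then quasisymmetric too. Bi-Lipschitz maps are quasisymmetric. A quasiconformal map is
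quasisymmetric near each point, and a quasiconformal homeomorphism of $\Cn$ is globally quasisymmetric
\cite[Chapters 10 and 11]{Hei}.

\begin{definition}
Let $f,g\not\equiv0$ be holomorphic on domains $U,U'$. A homeomorphism $h:U\to U'$ {\em matches} $f$ with $g$
if $h(V(f))=V(g)$ and $h^*[g]=[f]$.
For forms $F,G$ on $\Cn$ we write $F\sim G$ if some quasisymmetric homeomorphism of $\Cn$ fixing $0$
matches $F$ with $G$.
\end{definition}

The functions need not be reduced. Matching is inherited by restrictions of $h$ to smaller domains, and
$h^{-1}$ matches $g$ with $f$.

We shall use that a homeomorphism between analytic sets, or germs, carries irreducible components onto
irreducible components \cite[Lemma A8]{GL}. On each component there is only a sign to fix.

\begin{lemma}\label{lem:sign}
Let $f,g$ be irreducible germs at $0$ and let $h$ be a homeomorphism germ of $(\Cn,0)$ with $h(V(f))=V(g)$.
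Then $h^*[g]=\pm[f]$ near $0$. The same holds globally for irreducible polynomials and a homeomorphism of $\Cn$.
If the sign is negative, then $x\mapsto\overline{h(x)}$ matches $f$ with $g^*(x):=\overline{g(\bar x)}$.
\end{lemma}

\begin{proof}
For every small ball $B$ centred at $0$ the regular part of $V(f)\cap B$ is connected, so that
$H^1(B\setminus V(f);\Z)$ is infinite cyclic, generated by $[f]$. The same is true for $g$.
Near $0$ we therefore have $h^*[g]=a[f]$ and $(h^{-1})^*[f]=b[g]$ with integers $a,b$, and $ab=1$.
For polynomials replace $B$ by $\Cn$. Finally $g^*(\overline{h(x)})=\overline{g(h(x))}$, and conjugation
reverses winding numbers.
\end{proof}

Replacing $g$ by $g^*$ changes neither the multiplicity, nor the degree, nor the log canonical threshold.

\medskip
The {\em Milnor fibre} of a form $F$ of degree $d$ is the smooth affine variety $M_F:=F^{-1}(1)$, and its
{\em monodromy} is $T_F(x):=e^{2\pi i/d}x$. One would like to read $d$ off the action of $T_F$ on
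cohomology. The next example shows that this is impossible in general.

\begin{proposition}\label{prop:example}
Let $a,b$ be coprime positive integers and let $r\geq3$. The form $F=\sum_{i=1}^r x_i^ay_i^b$ is irreducible,
and $T_F$ is homotopic to the identity.
\end{proposition}

\begin{proof}
The critical set of $F$ lies in $\{x_1y_1=\dots=x_ry_r=0\}$, which has codimension $r\geq3$ in $\C^{2r}$.
A reducible form has a critical set of codimension at most $2$.
Next let $d=a+b$ and choose integers $u,v$ with $ua+vb=1$. The maps
$$
(x,y)\mapsto\big(e^{2\pi it(1/d-u)}x,\ e^{2\pi it(1/d-v)}y\big),\qquad 0\leq t\leq1,
$$
preserve $F$ and join the identity to $T_F$.
\end{proof}

Here $F$ has points of multiplicity $a$ and $b$ away from the origin. The lost information has moved
to the tangent cones at such points.

\section{Tangent cones at points and at infinity}

If $f(p)=0$, the {\em initial form} $\ini_pf$ is the lowest non-zero homogeneous part of $y\mapsto f(p+y)$.
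Its degree is $\ord_pf$. For a non-constant polynomial, $\ini_\infty f$ is its homogeneous part of top degree.

For bi-Lipschitz maps the next lemma is essentially contained in \cite{Sam1,FS,BFS}. Allowing different scales in
the source and in the target makes the same proof work for quasisymmetric maps.

\begin{lemma}\label{lem:tangent}
Let $h:U\to U'$ be a quasisymmetric homeomorphism matching $f$ with $g$.

{\rm (i)} If $f(p)=0$, then $\ini_pf\sim\ini_{h(p)}g$.

{\rm (ii)} If $U=U'=\Cn$ and $f,g$ are non-constant polynomials, then $\ini_\infty f\sim\ini_\infty g$.
\end{lemma}

\begin{proof}
After translations we may assume $p=0$ and $h(0)=0$. Call $F,G$ the two forms in question and $d,e$ their
degrees. Take positive numbers $r_i$ tending to $0$ in case (i) and to $\infty$ in case (ii). Fix a unit
vector $v$ and put $\rho_i:=|h(r_iv)|$, which has the same limit as $r_i$. Define
$$
h_i(x):=\rho_i^{-1}h(r_ix),\qquad f_i(x):=r_i^{-d}f(r_ix),\qquad g_i(x):=\rho_i^{-e}g(\rho_ix).
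$$
On any given compact set these maps, and the inverses $h_i^{-1}$, are defined for large $i$.
We have $f_i\to F$ and $g_i\to G$ locally uniformly, and $h_i$ matches $f_i$ with $g_i$.

All the $h_i$ are quasisymmetric with the same $\eta$, and $h_i(0)=0$, $|h_i(v)|=1$.
Hence $|h_i(x)|\leq\eta(|x|)$. For $|x|,|y|\leq R$, comparison with a point $z$ of norm $R+1$ gives
$$
|h_i(x)-h_i(y)|\leq2\,\eta(R+1)\,\eta(|x-y|).
$$
The same argument applies to $h_i^{-1}$, using the unit vectors $h_i(v)$. By the Arzel\`a--Ascoli theorem,
along a subsequence $h_i$ and $h_i^{-1}$ converge locally uniformly to mutually inverse maps $\vp$ and $\vp^{-1}$.
The homeomorphism $\vp$ of $\Cn$ is quasisymmetric and fixes $0$.

Let $F(x)=0$. Hurwitz's theorem, on a complex line through $x$ not contained in $V(F)$, gives points
$x_i\to x$ with $f_i(x_i)=0$. Then $g_i(h_i(x_i))=0$, and so $G(\vp(x))=0$. By symmetry $\vp(V(F))=V(G)$.

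Let $\gamma$ be a loop in $\Cn\setminus V(F)$. The loops $f_i\circ\gamma$ and $g_i\circ h_i\circ\gamma$ have
equal winding numbers for large $i$. They converge uniformly to $F\circ\gamma$ and $G\circ\vp\circ\gamma$, which
avoid $0$. Thus $\vp^*[G]=[F]$.
\end{proof}

For a form $G$ on $\Cn$, let $k(G)$ be the codimension of the linear space $\{\xi\in\Cn:\partial_\xi G\equiv0\}$.
It is the least number of variables in which $G$ can be written after a linear change of coordinates.
Taking a tangent cone lowers this number.

\begin{lemma}\label{lem:drop}
Suppose that $G$ depends only on $x_1,\dots,x_k$, and let $z\in\C^k\times 0$ be a non-zero point of $V(G)$.
Then $k(\ini_zG)\leq k-1$.
\end{lemma}

\begin{proof}
The form $\ini_zG$ depends only on the first $k$ variables. Let $\nu$ be its degree. The terms of degree
$\nu-1$ in $y$ of Euler's identity
$$
\sum_i(z_i+y_i)\,\frac{\partial G}{\partial x_i}(z+y)=\deg G\cdot G(z+y)
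$$
give $\partial_z(\ini_zG)\equiv0$.
\end{proof}

\section{The homogeneous case}

The log canonical threshold of $g$ at $p$ is
$$
c_p(g):=\sup\{c>0:\ |g|^{-2c}\mbox{ is integrable near }p\},
$$
so that $c_p(g)=\infty$ when $g(p)\neq0$. Adding variables on which $g$ does not depend leaves it unchanged.
For $g$ vanishing at $p\in\Cn$ we have
\begin{equation}\label{eq:lct}
c_0(\ini_pg)\ \leq\ c_p(g)\ \leq\ \frac n{\ord_pg}.
\end{equation}
The second inequality follows from $|g(x)|\leq C|x-p|^{\ord_pg}$. For the first, recall that $c_0$ is lower
semicontinuous under locally uniform convergence \cite[Theorem 0.2]{DK}, and that $\ini_pg$ is the limit
of the functions $r^{-\ord_pg}g(p+r\,\cdot)$, all of which have threshold $c_p(g)$ at $0$.
If $G$ is a form of degree $e$ on $\C^k$, integration in polar coordinates gives
\begin{equation}\label{eq:polar}
c_0(G)\ \geq\ \min\Big\{\frac ke,\ \inf_{z\neq0}c_z(G)\Big\}.
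\end{equation}

The goal of this section is the following.

\begin{theorem}\label{thm:forms}
If $F\sim G$, then $c_0(G)\geq1/\deg F$.
\end{theorem}

We need three lemmas. The first is the homogeneous case of L\^e's topological invariance of the monodromy \cite{Le}.

\begin{lemma}\label{lem:monodromy}
If $F\sim G$, there is an isomorphism $H^*(M_F;\C)\cong H^*(M_G;\C)$ of graded spaces which conjugates
$T_F^*$ to $T_G^*$.
\end{lemma}

\begin{proof}
Let $d=\deg F$ and $W_F:=\{(x,s)\in\Cn\times\C:F(x)=e^s\}$. The map $(x,s)\mapsto(e^{-s/d}x,s)$ identifies $W_F$
with $M_F\times\C$. Under the resulting homotopy equivalence $W_F\to M_F$, the translation $s\mapsto s+2\pi i$
corresponds to $T_F^{-1}$. The same holds for $G$.
If $\vp$ matches $F$ with $G$, then $G\circ\vp=e^\psi F$ for a continuous function $\psi$ on $\Cn\setminus V(F)$.
The map $(x,s)\mapsto(\vp(x),s+\psi(x))$ is a homeomorphism $W_F\to W_G$ commuting with the translations.
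\end{proof}

The second is a simple instance of the relation between jumping numbers and the Hodge spectrum \cite{Var,Bud}.
We give a direct proof.

\begin{lemma}\label{lem:class}
Let $G$ be a form of degree $e$ on $\C^k$, $k\geq1$. Let $j\geq k$ be an integer such that $j/e<c_z(G)$ for all
$z\neq0$. Then $\exp(2\pi ij/e)$ is an eigenvalue of $T_G^*$ on $H^{k-1}(M_G;\C)$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the contraction of $dx_1\wedge\dots\wedge dx_k$ with the Euler vector field, and let $\omega$ be
the restriction of $x_1^{j-k}\sigma$ to $M_G$. This is a holomorphic form of top degree. It is not identically zero,
since the Euler field is transverse to $M_G$. It satisfies $T_G^*\omega=\exp(2\pi ij/e)\,\omega$.
It remains to show that its cohomology class is not zero. For $k=1$ the set $M_G$ is finite and this is clear,
so let $k\geq2$.

By hypothesis the integral
$$
I:=\int_{1\leq|x|\leq2}|x_1|^{2(j-k)}\,|G(x)|^{-2j/e}\,|dx_1\wedge\dots\wedge dx_k|^2
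$$
is finite. Each $x\notin V(G)$ can be written in exactly one way as $x=ty$, with $y\in M_G$, $t\neq0$ and
$0\leq\arg t<2\pi/e$. In these coordinates $dx_1\wedge\dots\wedge dx_k=t^{k-1}dt\wedge\sigma$ and $G(x)=t^e$, so the
integrand is $|dt/t|^2\,|\omega|^2$. For fixed $y$, the integral of $|dt/t|^2$ over the part
$1/|y|\leq|t|\leq2/|y|$ of the sector is a positive constant independent of $y$. Therefore
$\int_{M_G}|\omega|^2<\infty$.

Let $\overline M$ be a smooth projective compactification of $M_G$ whose boundary $D$ is a normal crossing divisor.
A square integrable holomorphic function extends across a divisor, so $\omega$ extends holomorphically to
$\overline M$. By Deligne \cite[3.2.13 and 3.2.14]{Del}, the natural map
$H^0(\overline M,\Omega^{k-1}(\log D))\to H^{k-1}(M_G;\C)$ is injective. Hence the class of $\omega$ is not zero.
\end{proof}

\begin{lemma}\label{lem:divide}
Let $F\sim G$ have degrees $d$ and $e$, and suppose that $G=G_0(x_1,\dots,x_k)$. If $j\geq k$ is an integer with
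$j/e<c_z(G_0)$ for all $z\in\C^k\setminus0$, then $e$ divides $jd$.
\end{lemma}

\begin{proof}
We have $M_G=M_{G_0}\times\C^{n-k}$. By Lemma \ref{lem:class}, $\exp(2\pi ij/e)$ is an eigenvalue of $T_G^*$.
By Lemma \ref{lem:monodromy} it is an eigenvalue of $T_F^*$, and $T_F^d$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forms}]
We use induction on $k:=k(G)\geq1$, for all pairs $F\sim G$ at once. Let $d=\deg F$ and $e=\deg G$, and let $\vp$
be a quasisymmetric homeomorphism matching $F$ with $G$. After a linear change of coordinates in the target,
$G=G_0(x_1,\dots,x_k)$.

We first check that
\begin{equation}\label{eq:away}
c_z(G_0)\geq\frac1d\qquad\mbox{for all }z\in\C^k\setminus0.
\end{equation}
There is nothing to prove if $G_0(z)\neq0$, which is always the case when $k=1$. Otherwise regard $z$ as a point of
$\C^k\times0$ and put $p:=\vp^{-1}(z)$. Lemma \ref{lem:tangent} gives $\ini_pF\sim\ini_zG$, and Lemma \ref{lem:drop}
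gives $k(\ini_zG)<k$. By \eqref{eq:lct} and the induction hypothesis,
$$
c_z(G_0)=c_z(G)\geq c_0(\ini_zG)\geq\frac1{\ord_pF}\geq\frac1d.
$$

Suppose now that $k/e<1/d$. By \eqref{eq:away}, Lemma \ref{lem:divide} applies with $j=k$ and shows that $e$ divides
$kd$. This is absurd, because $0<kd<e$. So $k/e\geq1/d$. Together with \eqref{eq:polar} and \eqref{eq:away},
this gives $c_0(G)=c_0(G_0)\geq1/d$.
\end{proof}

We now turn to equality of degrees.

\begin{proposition}\label{prop:equal}
Let $P\sim Q$ be irreducible forms on $\Cn$ and let $d=\deg P$. Then $\deg Q=d$ under any one of the following
conditions on $P$.
\begin{enumerate}
\item[(a)] $\ord_zP<d/(n+1)$ for every $z\neq0$.
\item[(b)] There are $C>0$ and $0\leq\theta<1-2/d$ such that $|\nabla P|\geq C|P|^\theta$ on the unit sphere.
\item[(c)] The singular locus of $V(P)$ has dimension at most $2$.
\end{enumerate}
\end{proposition}

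\begin{proof}
Case (c) is a theorem of Sampaio \cite{Sam2}, valid for any homeomorphism of $\Cn$ fixing $0$ and carrying
$V(P)$ onto $V(Q)$. Put $e:=\deg Q$.

\smallskip\noindent
{\bf Case (a).} Let $\mu:=\max_{z\neq0}\ord_zP$. A homeomorphism $\vp$ realizing $P\sim Q$ fixes $0$. For a non-zero point
$z$ of $V(Q)$, Lemma \ref{lem:tangent}, Theorem \ref{thm:forms} and \eqref{eq:lct} thus give
$$
c_z(Q)\geq\frac1{\ord_{\vp^{-1}(z)}P}\geq\frac1\mu.
$$
Using the identity in place of $\vp$, we also get $c_z(P)\geq1/\mu$ for $z\neq0$.
Let $N:=\max(d,e)$ and $N':=\min(d,e)$. Since $(n+1)/N<1/\mu$, Lemma \ref{lem:divide} applies to whichever of the
two forms has degree $N$, with $k=n$, for both $j=n$ and $j=n+1$. So $N$ divides $nN'$ and $(n+1)N'$.
Hence $N$ divides $N'$, and $d=e$.

\smallskip\noindent
{\bf Case (b).} Let $U$ be the complement of $\{P=0\}$ in $\bP^{n-1}$. We claim that $\chi(U)\neq0$.

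Let $\pi:Z\to\bP^{n-1}$ be a birational morphism from a smooth projective variety, on which the partial derivatives
of $P$ generate an invertible ideal $\cO_Z(-E)$. Let $H$ be the pull-back of the hyperplane class and $D\equiv dH$
the pull-back of the divisor $\{P=0\}$. The class $L:=(d-1)H-E$ is base point free. The numbers
$m_i:=L^i\cdot H^{n-1-i}$ are the projective degrees of the gradient map of $P$, and (see \cite{DP,Alu})
$$
\chi(U)=\sum_{i=0}^{n-1}(-1)^im_i.
$$
The inequality in (b), read near a general point of each component of $E$, shows that the real divisor
$\theta D-E$ is effective. Moreover
$$
L\equiv\lambda H+(\theta D-E),\qquad\mbox{where }\lambda:=d(1-\theta)-1>1.
$$
Intersecting with the product of nef classes $L^i\cdot H^{n-2-i}$ yields $m_{i+1}\geq\lambda m_i$ for $0\leq i\leq n-2$.
As $m_0=1$, the $m_i$ are positive and strictly increasing. Their alternating sum is therefore not zero,
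which proves the claim.

We conclude as in \cite{FS}. The monodromy $T_P$ generates a free action of $\Z/d$ on $M_P$ with quotient $U$.
So the Lefschetz number of $T_P^j$ is $d\chi(U)\neq0$ if $d$ divides $j$, and is $0$ otherwise. Likewise the Lefschetz
number of $T_Q^j$ is $\chi(M_Q)$ if $e$ divides $j$, and is $0$ otherwise. The two sequences coincide by Lemma
\ref{lem:monodromy}, and so $d=e$.
\end{proof}

\noindent
{\bf Remark.} Conditions (a) and (b) allow singular loci of any dimension. The forms of degree $d$ violating (a) have a
point of multiplicity at least $\mu=\lceil d/(n+1)\rceil$ in $\bP^{n-1}$. They lie in a subset of codimension at least
$\binom{\mu+n-2}{n-1}-(n-1)$, which for fixed $n$ is of the same order $d^{n-1}$ as the dimension of the space of
all forms of degree $d$. Condition (b) does not involve $n$. For example, if each singular point of the projective
hypersurface has a local equation $y_1^2+\dots+y_r^2=0$, one may take $\theta=1/2$, and (b) holds for $d\geq5$.

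\section{Main result: General case}

\begin{theorem}\label{thm:main}
If a quasiconformal homeomorphism germ of $(\Cn,0)$ carries a reduced hypersurface germ $X$ onto another one $Y$, then
$$
\lct(Y)\geq\frac1{m(X)}\qquad\mbox{and}\qquad \frac{m(X)}{n}\leq m(Y)\leq n\, m(X).
$$
If a quasiconformal homeomorphism of $\Cn$ carries an algebraic hypersurface $X$ onto another one $Y$, then
$\frac1n\deg X\leq\deg Y\leq n\deg X$.
\end{theorem}

\begin{proof}
Let $h$ be the homeomorphism. Write reduced equations of $X$ and $Y$ as products $f_1\cdots f_s$ and
$g_1\cdots g_s$ of irreducible factors, numbered so that $h(V(f_i))=V(g_i)$.

In the local case, fix $i$. By Lemma \ref{lem:sign}, after replacing $(h,g_i)$ by $(\bar h,g_i^*)$ if necessary, $h$
matches $f_i$ with $g_i$ on a neighbourhood of $0$ where it is quasisymmetric. Lemma \ref{lem:tangent}(i) gives
$\ini_0f_i\sim\ini_0g_i$. By \eqref{eq:lct} and Theorem \ref{thm:forms},
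$$
c_0(g_i)\geq c_0(\ini_0g_i)\geq\frac1{\ord_0f_i}.
$$
H\"older's inequality then yields
$$
\frac1{\lct(Y)}\leq\sum_i\frac1{c_0(g_i)}\leq\sum_i\ord_0f_i=m(X).
$$
Since $\lct(Y)\leq n/m(Y)$ by \eqref{eq:lct}, we get $m(Y)\leq n\,m(X)$. The other inequality follows by using $h^{-1}$.

In the global case, Lemmas \ref{lem:sign} and \ref{lem:tangent}(ii) give $\ini_\infty f_i\sim\ini_\infty g_i$, again
up to conjugation. Hence
$$
\frac1{\deg f_i}\leq c_0(\ini_\infty g_i)\leq\frac n{\deg g_i}.
$$
We sum the inequalities $\deg g_i\leq n\deg f_i$ over $i$, and then exchange $X$ and $Y$.
\end{proof}

\begin{theorem}\label{thm:equal}
In the local setting of Theorem \ref{thm:main}, suppose that each irreducible component of the tangent cone of $X$ is
defined by an irreducible form satisfying one of the conditions {\rm (a), (b), (c)} of Proposition \ref{prop:equal}.
Then $m(X)=m(Y)$. In the global setting, the same assumption on the tangent cone at infinity implies $\deg X=\deg Y$.
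\end{theorem}

\begin{proof}
Multiplicity and degree are additive over irreducible components, and the assumption is inherited by each
component of $X$. So we may take $X$ and $Y$ irreducible. As in the previous proof, up to conjugation, the initial forms
$F,G$ of their equations (at $0$ or at infinity) are matched by a quasisymmetric homeomorphism $\vp$ of $\Cn$ fixing $0$.

Factor $F=\prod P_i^{a_i}$ and $G=\prod Q_i^{b_i}$ into pairwise non-proportional irreducible forms, with
$\vp(V(P_i))=V(Q_i)$. By Lemma \ref{lem:sign}, $\vp^*[Q_i]=\varepsilon_i[P_i]$ on $\Cn\setminus V(P_i)$, with
$\varepsilon_i=\pm1$. On $\Cn\setminus V(F)$ we thus have
$$
\sum_i a_i[P_i]=[F]=\vp^*[G]=\sum_i\varepsilon_ib_i[P_i].
$$
Evaluating on a small loop around $V(P_i)$ at a general point gives $a_i=\varepsilon_ib_i$.
Hence $\varepsilon_i=1$, $a_i=b_i$ and $P_i\sim Q_i$. Proposition \ref{prop:equal} gives $\deg P_i=\deg Q_i$ for all $i$,
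and so $\deg F=\deg G$.
\end{proof}

\end{document}
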